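# Order dependence of the Shannon entropy in quantum experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest change in Shannon entropy that can be produced by reordering $n$ ideal quantum observations, each with at most $d$ outcomes, is determined. For fixed $n\ge2$ and large $d$ it equals $n\ln d-\ln\cdots\ln d-1+o(1)$, the logarithm being iterated $n$ times. The corresponding classical value is $n\ln d$. It is also shown that, if the number of outcomes is not bounded, the entropies of any classical experiment can be approximated by an ideal quantum one in all contexts at once. The two kinds of experiment therefore obey the same continuous entropy inequalities.

## I. Introduction

The Shannon entropy [1] of two observations can be written either as $H(A)+H(B\mid A)$ or as $H(B)+H(A\mid B)$. Brukner and Zeilinger [2] argued that this identity fails for successive quantum measurements, a conclusion criticised by Hall [3] and Timpson [4]. Mana [5] traced the apparent failure to a change of context: the two sides had been evaluated in two different experiments, one with $A$ performed first and one with $B$ first. He also gave two counter-examples to the view that the difference is a quantum trait. One is an urn experiment, after Kirkpatrick [6], whose entropy depends on the order. The other is a spin experiment whose entropy does not.

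Two questions remain. How large can the difference between two contexts be? And, since the counter-examples dispose of just one entropic criterion of "quantumness", could some other criterion succeed?

Other work bears on both. Uncertainty relations for successive measurements [7,8] bound the entropy within one order. Wu [9] has recently studied statistical distances between the outcome distributions of the two orders, and obtained a sharp bound on their overlap. These distances do not determine the difference of the entropies. For that difference, with two $d$-outcome observations, I know only of the value $\ln d$ given by unbiased bases and of the trivial bound $2\ln d$.

As to the second question, disturbing classical observations can produce any statistics that respect the arrow of time [10–12], whereas ideal quantum observations are more constrained [13]. Budroni and Emary [14] found that the latter nevertheless approach the algebraic maximum of a Leggett–Garg expression when their outcomes are finely subdivided. For Bell-type causal structures, Weilenmann and Colbeck [15] proved that the observed entropies cannot certify non-classicality.

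The present paper answers both questions. We shall prove that *the largest entropy change obtainable by reordering $n$ ideal quantum observations with at most $d$ outcomes each is*

$$
n\ln d-\underbrace{\ln\ln\cdots\ln}_{n}\,d-1+o(1)\qquad(d\to\infty), \tag{1}
$$

and that, *without a bound on the number of outcomes, no continuous inequality among entropies separates ideal quantum experiments from classical ones*.

An informal example suggests where the iterated logarithm comes from. A croupier keeps two dice, with $d$ faces each, under cups $A$ and $B$. If we ask for $A$ first, he throws both dice fairly. If we ask for $B$ first, he shows two aces. The entropies are $2\ln d$ and $0$, and all he needs is to remember which cup we chose first.

A quantum croupier cannot remember this for free, because an ideal observation with a certain outcome leaves the state unchanged. If $B$ has $k$ equally likely outcomes, it can leave a mark that fails with probability only $1/k$ (cf. Schild and Emary [16]). When the mark fails, $A$ behaves as if it came first and yields the entropy $\ln d$. The total is about $\ln k+(\ln d)/k$, whose minimum is $1+\ln\ln d$. With a third cup, a cheap and unreliable mark can be tried first, and the expensive one used only when it fails. Each further cup should thus give one more logarithm. We shall realise this scheme exactly, and then prove that no other does asymptotically better.

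After some definitions (§II), Eq. (1) is proved in §III and the second statement in §IV.

## II. Definitions and notation

We consider one preparation and $n$ observations $A_1,\dots,A_n$, each with finitely many outcomes. A *context* is a word $w=s_1\dots s_t$, meaning that $A_{s_1}$ is performed first, then $A_{s_2}$, and so on. An observation repeated at once only repeats its outcome, so neighbouring letters are taken to be different. An *ordering* is a word containing each letter exactly once.

The outcome at the $i$th place is $X_i$. Probabilities and entropies carry their context as a subscript, and $H_w=H_w(X_1,\dots,X_t)$ is the entropy of the whole record. Logarithms are natural unless a value is given in bits.

In an *ideal quantum experiment*, $A_s$ is a complete family of mutually orthogonal projectors $\Pi^s_x$ on a finite-dimensional Hilbert space, and

$$
P_w(x_1,\dots,x_t)=\bigl\|\Pi^{s_t}_{x_t}\cdots\Pi^{s_1}_{x_1}\psi\bigr\|^2 \tag{2}
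$$

for a unit vector $\psi$. Mixed states are included by purification, which does not change the number of outcomes. The projectors of an observation are the same wherever it stands in the word.

In an *urn experiment*, a ball is drawn that carries, with probability $\mu(f)$, a table $f$ assigning an outcome to every word up to some length $T$. Each observation leaves its letter on the ball and reads the entry indicated by the letters so far:

$$
X_i=f(s_1\dots s_i). \tag{3}
$$

Both kinds of experiment respect the arrow of time,

$$
\sum_{x_t}P_{s_1\dots s_t}(x_1,\dots,x_t)=P_{s_1\dots s_{t-1}}(x_1,\dots,x_{t-1}). \tag{4}
$$

Conversely, as is known [12], any family of distributions satisfying (4) comes from an urn. One fills in the table in order of increasing length, drawing $f(w)$ from $P_w$ conditioned on the entries already drawn for the prefixes of $w$.

We need three elementary facts. First, for $\lambda>0$ the set $S=\{x:P(x)\ge e^{-\lambda}\}$ satisfies

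$$
|S|\le e^{\lambda},\qquad P(X\notin S)\le H(X)/\lambda , \tag{5}
$$

the latter by Markov's inequality for $-\ln P(X)$.

Second, let $X$ have at most $d$ values, let $0<\lambda<\ln d$, and let $S$ be any set of at most $e^\lambda$ values. Conditioning on whether $X\in S$ gives $H(X)\le\ln2+P(S)\lambda+[1-P(S)]\ln d$, that is,

$$
P(X\in S)\le\frac{\ln d-H(X)+\ln2}{\ln d-\lambda}. \tag{6}
$$

Third, if $X$ and $Y$ take values in a set of $N$ elements and differ with probability at most $\varepsilon$, Fano's inequality [17] gives

$$
|H(X)-H(Y)|\le\ln2+\varepsilon\ln N. \tag{7}
$$

Finally, we write $\ell_1=\ln d$ and $\ell_{t+1}=\ln\ell_t$. In §III the symbols $o$ and $O$ refer to $d\to\infty$ with $n$ fixed.

## III. Extent of the order dependence

For two orderings $\tau$ and $\sigma$, define

$$
\Delta(\tau,\sigma)=\sup\,(H_\tau-H_\sigma).
$$

The supremum is over all ideal quantum experiments, in any dimension, whose observations have at most $d$ outcomes each. Our first result is the following.

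**(I)** *Suppose that the observation which opens $\tau$ stands at place $r\ge2$ in $\sigma$. If $n=2$ or $r\ge3$, then*

$$
\Delta(\tau,\sigma)=n\ell_1-\ell_r-1+o(1). \tag{8}
$$

*In the remaining case $r=2<n$,*

$$
-\ln(n-1)-o(1)\le\Delta(\tau,\sigma)-(n\ell_1-\ell_2-1)\le o(1). \tag{9}
$$

*The lower bounds are attained with a pure state and non-degenerate observables on $\mathbb C^d$.*

Two remarks come before the proof. The first is that (I) covers all pairs of distinct orderings, because a common prefix can be deleted without changing $\Delta$. Indeed, by the chain rule, $H_\tau-H_\sigma$ is an average, over the outcomes of the prefix, of the same difference for the shortened words. Conversely, the observations of the prefix can be chosen to have $\psi$ as an eigenvector.

The second is that the largest value of $\Delta$ occurs, up to $o(1)$, for $r=n$, for instance when $\sigma$ is the reverse of $\tau$. This gives Eq. (1). For the two observations considered in Refs. [2,5] it reads

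$$
\sup\,(H_{12}-H_{21})=\ln\frac{d^2}{e\ln d}+o(1).
$$

For the rest of this section we number the observations so that $\sigma=12\dots n$. Then $\tau$ begins with the letter $r$.

### A. Quantum experiment

Put $\nu=n-r+1$ and, for large $d$,

$$
k_t=\lceil\ell_{r-t}\rceil\quad(1\le t\le r-2),\qquad
k_{r-1}=\lceil\nu\ell_1\rceil,\qquad
k_r=d-1-\sum_{t<r}k_t . \tag{10}
$$

Thus $k_r=d-O(\ln d)$. Take an orthonormal reference basis of $\mathbb C^d$ consisting of the initial state $\psi$ and of vectors $u_{t,j}$, with $1\le t\le r$ and $1\le j\le k_t$. Let $U_t$ be the span of $u_{t,1},\dots,u_{t,k_t}$, and define

$$
\bar u_t=\frac1{\sqrt{k_t}}\sum_j u_{t,j},\qquad
b_{t,j}=u_{t,j}+\frac{\psi-\bar u_t}{\sqrt{k_t}} . \tag{11}
$$

The reflection that exchanges $\psi$ and $\bar u_t$ sends $u_{t,j}$ to $b_{t,j}$. Hence $\bar u_t,b_{t,1},\dots,b_{t,k_t}$ form an orthonormal basis of $\mathbb C\psi\oplus U_t$, and $|\langle b_{t,j},\psi\rangle|^2=1/k_t$.

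The eigenbasis of $A_t$ is obtained from the reference basis by two rules:

1. If $t\le r$, replace $\psi,u_{t,1},\dots,u_{t,k_t}$ by $\bar u_t,b_{t,1},\dots,b_{t,k_t}$.
2. If $t$ stands at an even place in $\tau$, replace the $u_{r,j}$ by the Fourier vectors $\hat u_a=k_r^{-1/2}\sum_je^{2\pi\mathrm i aj/k_r}u_{r,j}$, with $0\le a<k_r$.

The rules never act on the same vectors, since $r$ stands at the first place in $\tau$. For different $t$, the spans of the $b_{t,j}$ meet along $\psi$ and are otherwise orthogonal. For two observations this geometry also occurs in the equality case of Wu's overlap bound [9].

*The context $\tau$.* The first observation yields each $b_{r,j}$ with probability $1/k_r$. By (11), the second then yields each $\hat u_a$ with $a\ne0$ with probability $1/k_r$. Its other outcomes share the remaining probability $1/k_r$, so its conditional entropy is at least $\ln k_r$.

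With probability $1-1/k_r$ the state is now a Fourier vector of $U_r$. The later observations act on $U_r$ alternately in the reference basis and in the Fourier basis, and each then contributes $\ln k_r$. Therefore

$$
H_\tau\ge\bigl[2+(n-2)(1-1/k_r)\bigr]\ln k_r=n\ell_1-o(1). \tag{12}
$$

*The context $\sigma$.* Let $R_t$ be the entropy of the record obtained by applying $A_t,A_{t+1},\dots,A_n$ to $\psi$. Then $H_\sigma=R_1$ and $R_r\le\nu\ell_1$.

For $t<r$, the observation $A_t$ applied to $\psi$ yields each $b_{t,j}$ with probability $1/k_t$. Two things can happen when $A_{t+1}$ follows.

- It yields $u_{t,j}$, with probability $(1-1/k_t)^2$, or one of the other $u_{t,i}$, with probability $1/k_t^2$ each. These are eigenvectors of all later observations, so the rest of the record is fixed.
- With total probability $1/k_t$, it yields a basis vector $z$ orthogonal to $U_t$. For such vectors $|\langle z,b_{t,j}\rangle|^2=|\langle z,\psi\rangle|^2/k_t$. Conditionally on this case, the record of $A_{t+1},\dots,A_n$ is therefore distributed as if the state had been $\psi$.

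The chain rule now gives the exact recursion

$$
R_t=\ln k_t+g(k_t)+\frac{R_{t+1}}{k_t}, \tag{13}
$$

where $g(k)$ is the entropy of the $k+1$ probabilities just listed:

$$
g(k)=-2\Bigl(1-\frac1k\Bigr)^2\ln\Bigl(1-\frac1k\Bigr)+\frac{2(k-1)}{k^2}\ln k+\frac{\ln k}{k}\le\frac{2+3\ln k}{k}.
$$

With the choice (10), all the $g(k_t)$ tend to zero, and the first step of the recursion gives

$$
R_{r-1}\le\ell_2+\ln\nu+1+o(1). \tag{14}
$$

For $t\le r-2$, a bound $R_{t+1}\le\ell_{r-t}+O(1)$ implies $R_t\le\ell_{r-t+1}+1+o(1)$. By downward induction,

$$
H_\sigma\le\ell_r+1+o(1)\qquad(r\ge3). \tag{15}
$$

Equations (12), (14) and (15) prove the lower bounds in (8) and (9).

The recursion (13) holds for any block sizes. Take for example $n=2$, $k_1=4$ and $k_2=1024$, so that $d=1029$. Then $H_\tau\ge20$ bit, while $H_\sigma\approx(2+1.72+2.5)\text{ bit}=6.22$ bit. The difference exceeds $13.7$ bit. A pair of unbiased bases in the same dimension gives at most $\log_2d\approx10.01$ bit.

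### B. Optimality of the quantum experiment

Consider now an arbitrary ideal quantum experiment with at most $d$ outcomes per observation, and put

$$
D=n\ell_1-H_\tau+H_\sigma .
$$

We must show that $D\ge\ell_r+1-o(1)$, so we may assume that $D\le\lambda_1$, where $\lambda_1=\ell_r+1$.

Let $H_r$ be the entropy of $A_r$ performed alone on $\psi$. Since $H_\tau\le H_r+(n-1)\ell_1$, we have

$$
H_\sigma+(\ell_1-H_r)\le D\le\lambda_1, \tag{16}
$$

and both terms on the left are non-negative.

*Frequent outcomes.* Fix $0<\delta<1$ and put $\lambda_t=(1-\delta)\ell_{r+1-t}$ for $2\le t\le r$. For $1\le t\le r$ define

$$
S_t=\{x:P_\sigma(X_t=x)\ge e^{-\lambda_t}\},\qquad F_t=\sum_{x\in S_t}\Pi^t_x .
$$

By (5) and (16),

$$
|S_t|\le e^{\lambda_t},\qquad P_\sigma(X_t\notin S_t)\le\lambda_1/\lambda_t . \tag{17}
$$

Applying (6) to the set $S_r$, in the context where $A_r$ is performed alone, and using (16) again, we find

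$$
\|F_r\psi\|^2\le\frac{\lambda_1+\ln2}{\delta\,\ell_1}=:\eta_0^2 . \tag{18}
$$

Thus the outcomes of $A_r$ that are frequent in $\sigma$ are rare when $A_r$ comes first.

*Transfer to the second place.* Write $\psi_j=\Pi^1_j\psi$ and $q_j=\|\psi_j\|^2=\langle\psi,\psi_j\rangle$. For any subset $J\subseteq S_1$, let $\phi=\sum_{j\in J}\psi_j$, so that $\|\phi\|\le1$. We have the telescoping identity

$$
F_2\phi=F_r\cdots F_2\phi+\sum_{t=3}^r(1-F_t)F_{t-1}\cdots F_2\phi , \tag{19}
$$

in which the sum is empty for $r=2$.

The term of index $t$ is a sum of at most $e^{\lambda_1+\dots+\lambda_{t-1}}$ vectors of the form $(1-F_t)\Pi^{t-1}_{x_{t-1}}\cdots\Pi^1_{x_1}\psi$. By (2), their squared norms are the probabilities, in the context $\sigma$, of disjoint events contained in $\{X_t\notin S_t\}$. The Cauchy–Schwarz inequality and (17) give

$$
\|(1-F_t)F_{t-1}\cdots F_2\phi\|^2\le e^{\lambda_1+\dots+\lambda_{t-1}}\,\frac{\lambda_1}{\lambda_t}=:\eta_t^2 . \tag{20}
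$$

Taking the scalar product of (19) with $\psi$, and using (18) for the first term, we obtain

$$
|\langle\psi,F_2\phi\rangle|\le\eta:=\eta_0+\sum_{t=3}^r\eta_t . \tag{21}
$$

The number $\eta$ depends only on $d$, $r$ and $\delta$, and it satisfies

$$
\eta\,\ell_r\to0 . \tag{22}
$$

For $\eta_0$ this follows from $\ell_r\le\ln\ell_1$. For $\eta_t$, put $y=\ell_{r+2-t}$. Then $\lambda_{t-1}=(1-\delta)y$ and $\lambda_t=(1-\delta)e^y$, while $\lambda_1,\dots,\lambda_{t-2}$ are $o(y)$. Hence $\eta_t^2=e^{-\delta y+o(y)}$. Since $y\ge\ell_{r-1}=e^{\ell_r}$, this proves (22).

*The mark must sometimes fail.* Let $\epsilon_j=\|(1-F_2)\psi_j\|$, so that

$$
\epsilon_j^2=P_\sigma(X_1=j,\ X_2\notin S_2).
$$

Choose $J=\{j\in S_1:\epsilon_j<(1-\delta)q_j\}$ and write $q(J)=\sum_{j\in J}q_j$. By (21),

$$
q(J)=\langle\psi,\phi\rangle\le\eta+\sum_{j\in J}\epsilon_j\le\eta+(1-\delta)\,q(J),
$$

and therefore

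$$
q(J)\le\eta/\delta . \tag{23}
$$

This step is a weighted, approximate form of the $1/k$ bound of Ref. [16].

*The entropy of the first two outcomes.* If $j\in S_1$ and $x\notin S_2$, then

$$
P_\sigma(X_2=x\mid X_1=j)\le\frac{P_\sigma(X_2=x)}{q_j}\le e^{\lambda_1-\lambda_2}.
$$

Put $\Lambda=(1-\delta)^2(\lambda_2-\lambda_1)$. For large $d$ we have $1\le\Lambda\le\ell_{r-1}$. Keeping only these pairs $(j,x)$ in the conditional entropy, we find

$$
H_\sigma(X_2\mid X_1)\ge(\lambda_2-\lambda_1)\sum_{j\in S_1}\epsilon_j^2\ge\Lambda\sum_{j\in S_1\setminus J}q_j^2 .
$$

We add $H_\sigma(X_1)$ and drop the non-negative terms with $j\in J$:

$$
H_\sigma\ge\sum_{j\in S_1\setminus J}q_j\,(\Lambda q_j-\ln q_j)+\sum_{j\notin S_1}q_j\,(-\ln q_j).
$$

In the first sum, $\Lambda q-\ln q\ge1+\ln\Lambda$ for every $q>0$. In the second, $-\ln q_j>\lambda_1\ge1+\ln\Lambda$. Hence, by (16), (23) and (22),

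$$
D\ge H_\sigma\ge(1-\eta/\delta)(1+\ln\Lambda)=\ell_r+1+3\ln(1-\delta)-o(1).
$$

The error term does not depend on the experiment or on its dimension, and $\delta$ is arbitrary. This proves the upper bounds in (8) and (9), and completes the proof of (I).

### C. Classical experiment

The corresponding classical problem is solved by the croupier. Since $\tau$ and $\sigma$ begin with different letters, their non-empty prefixes index different entries of the table (3). Let the entries for $\tau$ be independent and uniform on $d$ values, and those for $\sigma$ constant. Then $H_\tau-H_\sigma=n\ln d$, which is the largest value possible.

Thus, for large $d$, urn experiments allow a *greater* order dependence than ideal quantum ones, and the two maxima differ by $\ell_n+1+o(1)$.

## IV. Can entropies reveal "quantumness"?

One might now reason as follows:

> "The total entropies alone already tell the two kinds of experiment apart. Surely a suitable combination of marginal and conditional entropies, taken from many contexts, will do so without any assumption on the number of outcomes."

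No continuous inequality can do this. Fix $n\ge2$ and $T$, and call *entropy vector* the list of all the numbers $H_w(X_i:i\in I)$, where $w$ has length at most $T$ and $I$ is a non-empty set of places. Conditional entropies are differences of its components. Let $\mathcal Q$ and $\mathcal C$ be the sets of entropy vectors of ideal quantum experiments and of urn experiments.

**(II)** *The two sets have the same closure:*

$$
\mathcal Q\subseteq\mathcal C\subseteq\overline{\mathcal Q}. \tag{24}
$$

*Hence, for any continuous function $\Phi$ of the entropy vector, $\Phi\ge0$ holds in all ideal quantum experiments if and only if it holds in all urn experiments.*

The first inclusion follows from (4). We prove the second in two steps.

### A. Imitation of the probabilities

Take an urn experiment and an integer $k\ge2$. We shall construct an ideal quantum experiment with outcomes $(x,a)$, where $0\le a<k$, having this property: *in any context of length $t\le T$, the $x$-part of the record can be coupled to the urn's record so that the two differ with probability at most $t/k$.* The use of surplus outcomes to carry information is the idea of Ref. [14], here extended from one inequality to all urn experiments.

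A *marked word* is a sequence $v=(s_1,j_1)\dots(s_t,j_t)$, with $0\le t\le T$ and $1\le j_i\le k-1$, whose underlying word $\bar v=s_1\dots s_t$ has no equal neighbours. Let the marked words label an orthonormal basis $|v\rangle$. This is a truncation of the space of reduced words in a free product of cyclic groups, familiar from free probability [18].

For each letter $s$, and each $v$ shorter than $T$ that does not end in $s$, put

$$
|s,v,a\rangle=\frac1{\sqrt k}\Bigl[\,|v\rangle+\sum_{j=1}^{k-1}e^{2\pi\mathrm i aj/k}\,|v\,(s,j)\rangle\Bigr]. \tag{25}
$$

For fixed $s$ these vectors form an orthonormal basis, once we add the $|v\rangle$ of length $T$ that do not end in $s$.

Introduce a second factor with an orthonormal basis $|f\rangle$ labelled by the tables. The observation $A_s$ assigns to $|f\rangle\otimes|s,v,a\rangle$ the outcome $(f(\bar vs),a)$, and to the added vectors any fixed outcome. Its projectors are those onto the spans of the basis vectors with equal outcomes. The initial state is

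$$
\Psi=\sum_f\sqrt{\mu(f)}\,|f\rangle\otimes|\varnothing\rangle .
$$

All the projectors commute with each $|f\rangle\langle f|$. We may therefore regard $f$ as drawn with probability $\mu(f)$, and this supplies the coupling.

Fix $f$ and a context $s_1\dots s_t$. Apply to $|f\rangle\otimes|\varnothing\rangle$ the projectors for the outcomes $(f(s_1\dots s_i),a_i)$, for $i=1,\dots,t$. We claim that the result is $|f\rangle$ times

$$
k^{-t}\sum_{j_1,\dots,j_t=1}^{k-1}e^{2\pi\mathrm i(a_1j_1+\dots+a_tj_t)/k}\,|(s_1,j_1)\dots(s_t,j_t)\rangle+\text{shorter words}. \tag{26}
$$

This follows by induction on $t$. A projector lengthens a marked word by at most one letter, so only the terms of length $t-1$ can produce terms of length $t$. Each such term $|v\rangle$ has $\bar v=s_1\dots s_{t-1}$, which does not end in $s_t$. Since $|v\rangle=k^{-1/2}\sum_a|s_t,v,a\rangle$, the $t$th projector sends it to $k^{-1/2}|s_t,v,a_t\rangle$, and (25) gives (26).

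The squared norm of (26) is at least $(k-1)^t/k^{2t}$. Summing over the $k^t$ values of $(a_1,\dots,a_t)$, we find that the $x$-part of the record agrees with the table with probability at least $(1-1/k)^t\ge1-t/k$, as required.

### B. Imitation of the entropies

The labels $a_i$ carry entropy of their own. We remove it by taking many copies and then diluting, a device used by Zhang and Yeung [19] for classical entropy regions.

Let an urn experiment have the entropy vector $h$, with all its outcomes in a set of $m$ elements. Drawing $M\ge2$ balls independently gives an urn experiment with entropy vector $Mh$, whose records take at most $m^{MT}$ values. Imitate it as above with $k=M$, and call the resulting entropy vector $h^{(M)}$.

By (7), each entropy of the $x$-parts differs from the corresponding component of $Mh$ by at most $\ln2+T^2\ln m$. The labels add at most $T\ln M$. Thus, componentwise,

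$$
|h^{(M)}-Mh|\le\ln2+T^2\ln m+T\ln M . \tag{27}
$$

Now add one dimension to the Hilbert space, spanned by a unit vector $\Omega$ on which every observation gives a new outcome, "blank". Use the initial state $\sqrt{1-1/M}\,\Omega+\Psi/\sqrt M$. Either all outcomes are blank or none is. Every component of the new entropy vector therefore equals

$$
H\Bigl(\frac1M,1-\frac1M\Bigr)+\frac{h^{(M)}}M=h+O\Bigl(\frac{\ln M}M\Bigr).
$$

Letting $M\to\infty$ gives $h\in\overline{\mathcal Q}$, and (II) is proved.

### C. The case of two observations

For the two orders of $A$ and $B$ discussed in Refs. [2,5], the result can be made explicit. Within each order, Shannon's properties give

$$
\max\{H(A),H(B)\}\le H(A\wedge B)\le H(A)+H(B). \tag{28}
$$

Every triple of numbers obeying (28) is realised by $A=(U,W)$ and $B=(V,W)$, with $U,V,W$ independent and of suitable entropies. An urn can have any two joint distributions in the two orders. By (II), therefore, *any two triples obeying (28), however unrelated, are approximated by the two orders of a single ideal quantum experiment*. Every continuous inequality that holds universally among these six entropies is a consequence of (28), applied in each context separately.

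The closure in (24) is necessary. If $H_{21}=0$, then $\psi$ is a common eigenvector and $H_{12}=0$ too, so the croupier can be approximated but not matched. Degenerate observables are also necessary. For non-degenerate ones the transition matrix is doubly stochastic, which forces $H_w(X_2)\ge H_w(X_1)$.

Finally, (II) does not conflict with the quantum violation of entropic Leggett–Garg inequalities [20]. Those assume non-disturbing classical observations, which the urns of Ref. [5] and of this paper do not.

## V. Conclusions

Mana showed that Shannon's properties hold within each context, and gave examples of what may happen between two contexts. We have determined how much can happen. Reordering $n$ ideal quantum observations with at most $d$ outcomes changes the entropy by at most $n\ln d-\ell_n-1+o(1)$, and a pure state with non-degenerate observables in dimension $d$ attains this value. With no bound on the number of outcomes, the classical and quantum entropy regions have the same closure. This extends the lesson of his two counter-examples from one criterion to all continuous inequalities.

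The first result is asymptotic. The exact maximum for a given $d$, the case in which $n$ grows with $d$, and the constant term in (9) are not determined here.
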